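\documentclass[a4paper]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}

\begin{document}
\title{Large Selmer groups over dihedral fields\\ via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$, a quadratic field $M$ and an elliptic curve $E/\bQ$. We give a
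short proof that the $p$-Selmer group of $E/F$ is unbounded as $F$ runs through
the $D_{2p}$-extensions of $\bQ$ containing $M$. This includes a theorem of
Bartel. One lemma of Kummer theory supplies both the field and the Selmer
classes. No class field theory and no duality theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}

For an elliptic curve $E$ over a number field $F$ and a prime $p$, the
$p$-Selmer group $S_p(E/F)$ is an extension of $\Sha(E/F)[p]$, the $p$-torsion
of the Tate--Shafarevich group, by $E(F)/pE(F)$. So in a family with unbounded
$p$-Selmer groups, the rank or the Tate--Shafarevich group is unbounded too.
One would like to find such families with $F$ of small degree and of prescribed
shape.

Cassels \cite{Cas} showed that $\Sha(E/\bQ)[3]$ is unbounded. For general $p$,
Kloosterman and Schaefer \cite{KS} found large $p$-Selmer groups over fields of
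degree $O(p)$. Large $p$-torsion in $\Sha$ over fields of degree $p$ was obtained
by Matsuno \cite{Mat}, who fixes a cyclic field and varies the curve, and by
Clark and Sharif \cite{CS}, who fix the curve and vary the field. For a fixed
abelian variety over a number field and varying cyclic extensions of degree $p$,
unboundedness is due to \v{C}esnavi\v{c}ius \cite{Ces} for the Selmer group and
to Ouyang and Xie \cite{OX} for $\Sha$.

Dihedral fields were treated by Bartel \cite[Theorem 1.1]{Bar}. He proved that
$S_p(E/F)$ is unbounded when $E/\bQ$ varies and $F$ runs through the
$D_{2p}$-extensions of $\bQ$ containing a given quadratic field $M$, provided
that $M\neq\bQ(\sqrt p)$ when $p\equiv1\bmod 4$. The purpose of this note is to
give a simpler proof. It needs no condition on $M$ and works for every curve:

\begin{thm}\label{thm:main}
For every prime $p$, every quadratic field $M$, every elliptic curve $E/\bQ$ and
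every integer $d\geq1$, there are infinitely many Galois extensions $F/\bQ$ with
\[
M\subset F,\qquad \Gal(F/\bQ)\cong D_{2p},\qquad \#S_p(E/F)\geq p^d.
\]
\end{thm}

\begin{rmrk}
The proof in \cite{Bar} rests on the isogeny invariance of the
Birch--Swinnerton-Dyer quotient. It also uses regulator constants, the
Jordan--Zassenhaus theorem, theorems of Mazur and Serre on torsion points, class
field theory, and separate results for $p\leq7$. The later work of Brau
\cite{Bra} and \v{C}esnavi\v{c}ius \cite{Ces} detects Selmer growth in a cyclic
extension by Cassels--Poitou--Tate duality. To apply that method to $F/M$, one
must still construct a suitably ramified dihedral field. In the proof below, the
only global arithmetic inputs are the finiteness of the class number and the
existence of infinitely many split primes.
\end{rmrk}

\begin{rmrk}
The condition on $M$ in \cite{Bar} ensures that some primes $q\equiv-1\bmod p$
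are inert in $M$. It disappears here because we only use split primes.
\end{rmrk}

Here is the method. Suppose that a finite Galois module $V\neq0$ is killed by
$p$, and that a large prime $q$ splits completely in a field trivialising $V$
and $\mu_p$. In section 2 we write down a class in $H^1(\bQ,V)$ which, outside a
fixed finite set of primes, ramifies exactly at $q$. In section 3 we use this
twice, with the same primes $q_1,\dots,q_n$. When $V$ is $\bF_p$ twisted by the
character of $M$, the sum of the $n$ classes cuts out a dihedral field $F$. When
$V=E[p]$, we get $n$ independent classes whose ramification at the $q_i$ is
absorbed by $F$. The remaining local conditions cost only a bounded number of
dimensions.

These ingredients have been used before. Clark and Sharif \cite{CS} corestrict
Kummer classes of prime elements from the division field, and then make them
locally soluble over an extension. Splitting torsors by ramified extensions goes
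back to Lang and Tate \cite{LT}, and our version of it is Abhyankar's lemma, as
used in genus theory. The analogy with genus theory is stressed in \cite{Ces}.
Obtaining a semidirect product from a cocycle is the classical way to solve a
split embedding problem with abelian kernel. What we add is that one lemma gives
the field as well as the classes, and that a dimension count replaces both
global duality and the ray class conditions of \cite{CS}.

\medskip\noindent
\textbf{Notation.} Number fields lie in a fixed algebraic closure
$\overline{\bQ}$. All cocycles and homomorphisms on Galois groups are
continuous, and all dimensions are over $\bF_p$. We write:

\smallskip
\begin{tabular}{ll}
$G_K$ & the absolute Galois group of a field $K$;\\
$H^1(K,V)$ & the cohomology group $H^1(G_K,V)$;\\
$D_{2p}$ & the group $\bF_p\rtimes\{\pm1\}$ (the Klein four-group if $p=2$);\\
$S_p(E/F)$ & the kernel of $H^1(F,E[p])\to\prod_w H^1(F_w,E)$,\\
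 & where $w$ runs through all places of $F$.
\end{tabular}

\section{Classes with prescribed ramification}

Fix $p$, $M$ and $E$ for the rest of the paper, and put $L=M(\mu_p,E[p])$. This
is a finite Galois extension of $\bQ$. Fix an integer $N\geq1$ such that
\begin{itemize}
\item $N$ is divisible by $p$, by the primes of bad reduction of $E$ and by the
primes that ramify in $L$;
\item $\cO_L[1/N]$ is a principal ideal domain.
\end{itemize}
The second condition holds once $N$ is divisible by the norm of one integral
ideal from each of the finitely many ideal classes of $L$.

Let $\fS$ be the set of primes $q\nmid N$ that split completely in $L$. It is
infinite, for the following well-known reason. Let $f\in\bZ[x]$ be the minimal
polynomial of an integral primitive element of $L$. By Euclid's argument, $f$
has a root modulo infinitely many primes. Each of these that does not divide the
discriminant of $f$ is unramified and lies below a prime of degree one, so it
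splits completely in the Galois extension $L$.

\subsection{Corestrictions of Kummer characters}

Let $V$ be a finite $\bF_p[\Gal(L/\bQ)]$-module. Since $G_L$ acts trivially on
$V$, a class $c\in H^1(\bQ,V)$ restricts to a homomorphism $G_L\to V$, which we
also call $c$. Every inertia group $I\subset G_\bQ$ above a prime $\ell\nmid N$
lies in $G_L$, so $c(I)$ is defined.

In the other direction there is the corestriction map from
$H^1(L,V)=\Hom(G_L,V)$ to $H^1(\bQ,V)$. We only need the standard fact that
corestriction followed by restriction is the norm \cite[Ch.~I \S5]{NSW}:
\begin{equation}\label{eq:cor}
(\cores\kappa)(\sigma)=\sum_{g\in G_\bQ/G_L}g\,\kappa(g^{-1}\sigma g)
\qquad\text{for }\kappa\in\Hom(G_L,V),\ \sigma\in G_L.
\end{equation}

\begin{lem}\label{lem:key}
If $V\neq0$ and $q\in\fS$, then there is a class $c\in H^1(\bQ,V)$ such that, for
every prime $\ell\nmid N$ and every inertia group $I$ above $\ell$,
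\[
c(I)\neq0\iff\ell=q.
\]
\end{lem}

\begin{proof}
Choose a prime $\fq$ of $L$ above $q$ and a generator $\pi$ of $\fq\cO_L[1/N]$.
The polynomial $x^p-\pi$ is Eisenstein at $\fq$, and it is separable modulo every
other prime of $L$ not dividing $N$. As $\mu_p\subset L$, the extension
$L(\sqrt[p]{\pi})/L$ is therefore cyclic of degree $p$, and away from $N$ it
ramifies exactly at $\fq$. Identify its Galois group with any subgroup of order
$p$ of $V$. This gives a homomorphism $\kappa\colon G_L\to V$, and we put
$c=\cores\kappa$.

Let $I$ be the inertia group of a prime $\fP$ of $\overline{\bQ}$ above
$\ell\nmid N$. Then $g^{-1}Ig$ is the inertia group of $g^{-1}\fP$. So the term
of \eqref{eq:cor} indexed by $g$ is non-zero on $I$ if and only if $\fP$ lies
above $g\fq$. If $\ell\neq q$, there is no such term. If $\ell=q$, there is
exactly one, because $q$ splits completely in $L$.
\end{proof}

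\subsection{Local conditions}

We also need two standard local facts, whose proofs we recall.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] For every place $v$ of $\bQ$, the group $H^1(\bQ_v,E[p])$ is finite.
\item[(ii)] Let $K$ be a finite extension of $\bQ_\ell$, where $\ell\nmid N$. A
cocycle $c\colon G_K\to E[p]$ that vanishes on inertia has trivial class in
$H^1(K,E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u$ be a place of $L$ above $v$. By Kummer theory,
$H^1(L_u,E[p])\cong(L_u^\times/L_u^{\times p})^2$, which is finite. The kernel of
restriction to $L_u$ is the finite group $H^1(\Gal(L_u/\bQ_v),E[p])$.

(ii) Let $k$ be the residue field of $K$, let $\tilde E/k$ be the reduced curve,
and let $\phi\in G_K$ be a Frobenius element. Since $E$ has good reduction and
$\ell\neq p$, reduction identifies the $G_K$-module $E[p^\infty]$ with the
$p$-primary part of the torsion group $\tilde E(\bar k)$
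\cite[Ch.~VII \S\S3--4]{Sil}. On $\tilde E(\bar k)$ the map $\phi-1$ is a
non-zero isogeny, so it is surjective. Hence $c(\phi)=\phi Q-Q$ for some
$Q\in E[p^\infty]$. The cocycles $c$ and $\sigma\mapsto\sigma Q-Q$ agree on
$\phi$ and on inertia. These generate $G_K$ topologically, so the two cocycles
are equal.
\end{proof}

\section{Large Selmer groups}

We apply Lemma \ref{lem:key} first to construct the field, and then to construct
the Selmer classes.

\subsection{Dihedral extensions via Kummer theory}

\begin{prop}\label{prop:field}
Let $q_1,\dots,q_n\in\fS$ be distinct, with $n\geq1$. Then $M$ is contained in a
Galois extension $F/\bQ$ with group $D_{2p}$ in which every $q_i$ has
ramification index $p$.
\end{prop}

\begin{proof}
Let $\chi\colon G_\bQ\to\{\pm1\}$ be the character with kernel $G_M$, and let $V$
be $\bF_p$ with $G_\bQ$ acting through $\chi$. Add up the classes that Lemma
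\ref{lem:key} gives for $q_1,\dots,q_n$, and represent the sum by a cocycle $b$.
The cocycle relation $b(\sigma\tau)=b(\sigma)+\chi(\sigma)b(\tau)$ says that
\[
\rho=(b,\chi)\colon G_\bQ\longrightarrow\bF_p\rtimes\{\pm1\}=D_{2p}
\]
is a homomorphism. If $I$ is an inertia group above some $q_i$, then $\chi(I)=1$
and $b(I)\neq0$, so $\rho(I)$ is the subgroup $\bF_p$. Since $\chi$ is
non-trivial, it follows that $\rho$ is surjective. Take $F$ to be the fixed field
of $\ker\rho$. It contains $M$ because $\ker\rho\subset\ker\chi$.
\end{proof}

\subsection{Selmer classes and main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:local}(i), the number
\[
s=\sum_{v\mid N\infty}\dim H^1(\bQ_v,E[p])
\]
is finite. Put $n=d+s+4$, choose distinct primes $q_1,\dots,q_n\in\fS$, and take
$F$ as in Proposition \ref{prop:field}.

Let $c_1,\dots,c_n\in H^1(\bQ,E[p])$ be the classes that Lemma \ref{lem:key}
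gives for $V=E[p]$ and the same primes. They are linearly independent, since
$c_i$ is the only one that is non-zero on inertia above $q_i$. Let $W$ consist of
the classes in their span that vanish in $H^1(\bQ_v,E[p])$ for all
$v\mid N\infty$. Then
\[
\dim W\geq n-s=d+4.
\]

We claim that every $c\in W$ restricts to an element of $S_p(E/F)$. At the places
of $F$ dividing $N\infty$, the local condition holds by the definition of $W$.
Any other place lies above a prime $\ell\nmid N$, and has inertia group
$I\cap G_F$ for some inertia group $I\subset G_\bQ$ above $\ell$. By Lemma
\ref{lem:local}(ii), it is enough to show that $c(I\cap G_F)=0$. If $\ell$ is
none of the $q_i$, then already $c(I)=0$. If $\ell=q_i$, consider the homomorphism
\[
I\longrightarrow\Gal(F/\bQ)\times E[p],\qquad
\sigma\longmapsto(\sigma|_F,\,c(\sigma)).
\]
Its image $J$ projects onto a subgroup of order $p$ of $\Gal(F/\bQ)$, so $J$ has
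exponent $p$. A finite quotient of $I$ of order prime to $\ell$ is tame, hence
cyclic \cite[Ch.~IV \S2]{Ser}. Thus $J$ has order $p$, and its projection to
$\Gal(F/\bQ)$ is injective. This says that $c(I\cap G_F)=0$, and the claim
follows.

By inflation--restriction, the kernel of $W\to S_p(E/F)$ lies in
$H^1(\Gal(F/\bQ),E(F)[p])$. This group has dimension at most $4$, because a
cocycle is determined by its values on two generators of $D_{2p}$. Therefore
\[
\dim S_p(E/F)\geq\dim W-4\geq d.
\]
Finally, $F$ ramifies at $q_1$, which can be any element of the infinite set
$\fS$. So infinitely many fields $F$ arise.
\end{proof}

\end{document}
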